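# A short proof of the Gálvez–Mira theorem on Serrin's problem without ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gálvez and Mira proved that a nonzero real analytic solution of a rotationally invariant equation $F(D^2u)=0$ on a bounded simply connected plane domain, with Serrin's boundary conditions, is radial. No ellipticity is assumed. We give a short proof. Its main step is a normal form at the points where $D^2u$ has a double eigenvalue, obtained by counting the zeros of a holomorphic function of one variable and of its derivative.

## 1. Introduction

Let $F$ be a real function on the symmetric $2\times2$ matrices. We assume that $F$ is invariant under conjugation by orthogonal matrices and does not vanish identically on any nonempty open set. No regularity or ellipticity of $F$ is assumed.

**Theorem** (Gálvez–Mira [2]). *Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain with $C^1$ boundary. Let $u\not\equiv0$ be real analytic on a connected open set $W\supset\overline\Omega$, and suppose that*
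$$F(D^2u)=0\ \text{ in }\Omega,\qquad u=0,\quad |Du|=c\ \text{ on }\partial\Omega$$
*for a constant $c\ge0$. Then $\Omega$ is a disk and $u$ is radial about its center.*

**Known results.** Serrin [6] proved radial symmetry for $\Delta u=-1$ in all dimensions, and Weinberger [9] gave a second proof. Silvestre and Sirakov [7] treated fully nonlinear elliptic equations. The theorem above is the main result of [2], where it is stated for smooth boundaries. It is also shown there that neither analyticity nor simple connectivity can be dropped. Its model is Voss's theorem [8] that closed analytic Weingarten surfaces of genus zero are rotational.

The proof in [2] is the only one I know of. It counts the indices of the eigenline fields of $D^2u$. The difficulty lies at the *umbilics*, the points where the eigenvalues coincide, which need not be isolated. That proof uses:

1. a factorization of $\Delta u$ and $\det D^2u$ through a common analytic function;
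2. Hopf's classification [3] of the possible leading homogeneous terms at an umbilic;
3. a three-case analysis of higher Taylor terms, to extend the eigenlines across curves of umbilics;
4. a computation in polar coordinates, showing that a radial leading term makes $u$ radial up to an affine function;
5. an ordinary differential equation, to deal with that affine function.

**What is new.** The contribution of this paper is the proof. Items 1–3 are replaced by a single normal form, Lemma 1, proved by counting zeros. The indices, the extension of the eigenlines and their tangency to curves of umbilics are all read off from it. Item 5 is not needed.

We keep two ideas from [2]. One is the index count, which goes back to Hopf [3] and, for disks, to Nitsche [5]. The other is the inspection of the first non-radial Taylor term in item 4, which here reduces to the positivity of one integer. The zero count is a local version of the classical fact that a polynomial divisible by its derivative has only one root. I claim no priority for analogous local statements about Weingarten surfaces.

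**Tools.** We use Rouché's theorem, the theorem of turning tangents [4], and two textbook facts (see [1, Chapters 6–7]). Let $g\not\equiv0$ be holomorphic near $0\in\mathbb C^2$, with $g(0)=0$.

* **(W) Weierstrass preparation.** If $g(z,0)$ has a zero of finite order $m$ at $z=0$, then $g=\big(z^m+a_1(w)z^{m-1}+\dots+a_m(w)\big)U$. Here $a_i$ and $U$ are holomorphic, $a_i(0)=0$ and $U(0)\neq0$.
* **(B) Branches of a plane curve.** In a suitable neighborhood of $0$, the set $\{g=0\}$ is a finite union of holomorphically parametrized disks through $0$, called branches. Near each of its points other than $0$, one has $g=s^j$ for some $j\ge1$ and some holomorphic $s$ with $ds\ne0$.

## 2. Two identities

Write $z=x+iy$, $Q=u_{zz}$ and $H=u_{z\bar z}=\frac14\Delta u$. For vectors $\alpha,\beta\in\mathbb C=\mathbb R^2$,
$$D^2u(\alpha,\beta)=2\operatorname{Re}(Q\alpha\beta)+2H\operatorname{Re}(\alpha\bar\beta).$$
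So the eigenvalues of $D^2u$ are $2(H\pm|Q|)$, and the umbilics are the zeros of $Q$.

The equation is used only through the identity
$$dH\wedge d|Q|^2=0\quad\text{on }W.\tag{1}$$
If (1) failed at a point of $\Omega$, the image of $\Omega$ under $(H,|Q|^2)$ would contain a nonempty open set. By orthogonal invariance, $F$ would then vanish on a nonempty open set of matrices. Hence (1) holds on $\Omega$, and on $W$ by analyticity.

Let $\tau$ be the counterclockwise unit tangent of the Jordan curve $\partial\Omega$. If $c\neq0$, then $Du$ is a nonzero normal vector, and we differentiate $|Du|^2=c^2$ along $\partial\Omega$. If $c=0$, we differentiate $Du=0$. In both cases $D^2u(\tau,i\tau)=0$, that is,
$$Q\tau^2\ \text{ is real on }\partial\Omega.\tag{2}$$

Suppose that $Q\equiv0$. Then $H_z=Q_{\bar z}=0$, so the real function $H$ is constant and $u-H|z|^2$ is affine. Since $u\not\equiv0$ vanishes on a Jordan curve, $H\ne0$. Thus $u=H(|z-z_0|^2-r^2)$ for some $z_0$ and $r$, and the theorem holds.

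From now on $Q\not\equiv0$. On the dense open set $\{Q\neq0\}$ we define the function of modulus one
$$\Phi=Q/\overline Q.$$

## 3. The structure of an umbilic

Translate a given umbilic to the origin. Near it,
$$u=\ell+H(0)|z|^2+f(z,\bar z),\qquad f(z,w)=\sum_{a+b\ge3}c_{ab}z^aw^b,\qquad c_{ba}=\overline{c_{ab}},$$
where $\ell$ is affine. We regard $z$ and $w$ as independent complex variables, and set $K=f_{zz}f_{ww}$. On the plane $w=\bar z$ we have $f_{zz}=Q$, $f_{zw}=H-H(0)$ and $K=|Q|^2$. In particular $K\not\equiv0$. A power series vanishing on that plane is zero, so (1) gives
$$df_{zw}\wedge dK=0\quad\text{near }0\in\mathbb C^2.\tag{3}$$

**Lemma 1.** *One of the following holds.*

* **(I)** *$f_z=(z-\xi(w))^m\,U$, where $m\ge2$, the functions $\xi$ and $U$ are holomorphic, $\xi(0)=0$ and $U(0)\ne0$.*
* **(II)** *For some $k\ge2$, the series $f$ is divisible by $(zw)^k$ and $c_{kk}\ne0$.*

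*Proof.* **Step 1.** We show that, near the origin,
$$f_{zz}=0\quad\Longrightarrow\quad f_{zw}=0\ \text{ and }\ f_z=0.\tag{4}$$
Take a branch of $\{f_{zz}=0\}$. It lies in $\{K=0\}$. Near any of its points other than $0$, write $K=s^j$ as in (B). Then (3) gives $df_{zw}\wedge ds=0$, and $s$ vanishes on the branch. So $f_{zw}$ is constant on the branch, and equals $f_{zw}(0)=0$. It follows that $df_z=f_{zz}\,dz+f_{zw}\,dw$ vanishes on the branch, so $f_z=f_z(0)=0$ there too.

**Step 2.** Write $f_z=w^kg$ with $k\geq0$ and $g(z,0)\not\equiv0$. Let $m$ be the order of $g(z,0)$ at $z=0$. If $k=0$, then $m\ge2$, because $f$ has no terms of degree less than three.

If $k\ge1$, then $f_{zz}$ vanishes on $\{w=0\}$. By (4) so does $f_{zw}$, which forces $k\ge2$. For a monomial $z^aw^b$ occurring in $f$, the inequality $a\ge1$ implies $b\ge k$. By the symmetry of the coefficients, $b\ge1$ implies $a\ge k$. Hence $(zw)^k$ divides $f$, and $z^{k-1}$ divides $g$. In particular $m\ge k-1\ge1$.

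**Step 3.** Fix a small disk $D$ about $0\in\mathbb C$. By Rouché's theorem, for small $w\neq0$ the functions $g(\cdot,w)$ and $g_z(\cdot,w)$ have $m$ and $m-1$ zeros in $D$ respectively, counted with multiplicity.

By (4), every zero of $g_z(\cdot,w)$ is a zero of $g(\cdot,w)$. So if the distinct zeros of $g(\cdot,w)$ have multiplicities $m_1,\dots,m_d$, then
$$m-1=\sum_{i=1}^d(m_i-1)=m-d.$$
Thus $d=1$. The polynomial in (W) is therefore $(z-\xi(w))^m$ with $\xi=-a_1/m$, and
$$f_z=w^k(z-\xi(w))^m\,U.$$

If $k=0$, this is (I). Otherwise $z$ divides $g$, so $\xi\equiv0$ and $f_z=z^mw^kU$. Then $c_{m+1,k}\ne0$, and so $c_{k,m+1}\ne0$. Since $z^m$ divides $f_z$, this gives $k-1\ge m$. By Step 2, $m=k-1$, and (II) holds. ∎

**Lemma 2.** *In case (II), $f$ is a power series in $zw$.*

*Proof.* Let $E=z\partial_z+w\partial_w$ and $R=z\partial_z-w\partial_w$. We must show that
$$v:=Rf=\sum(a-b)c_{ab}z^aw^b$$
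is zero. We have $Rf_{zw}=v_{zw}$, $Rf_{zz}=v_{zz}-2f_{zz}$ and $Rf_{ww}=v_{ww}+2f_{ww}$. Evaluating (3) on the pair $(E,R)$ therefore gives
$$(Ef_{zw})\,(f_{ww}v_{zz}+f_{zz}v_{ww})=(EK)\,v_{zw}.$$

Suppose that $v\ne0$, and let $P$ be its lowest homogeneous part. The lowest homogeneous part of $f$ is $M=c_{kk}(zw)^k$, and $E$ multiplies each homogeneous polynomial by its degree. Comparing the terms of degree $\deg P+4k-6$, we get
$$M_{zw}(M_{ww}P_{zz}+M_{zz}P_{ww})=2M_{zz}M_{ww}P_{zw},$$
which simplifies to
$$k\,(z^2P_{zz}+w^2P_{ww})=2(k-1)\,zw\,P_{zw}.$$
So every monomial $z^aw^b$ occurring in $P$ satisfies
$$0=k\,a(a-1)+k\,b(b-1)-2(k-1)ab=(k-1)(a-b)^2+a(a-k)+b(b-k).$$
But $a\ne b$ and $a,b\ge k\ge2$, so the right side is positive. This is a contradiction. ∎

We now read off the behavior of $\Phi$.

**Proposition 3.** *For each $p\in W$ there are an integer $n(p)$ and a continuous function $\psi$ of modulus one, defined near $p$, such that*
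$$\Phi(z)=\Big(\frac{z-p}{\bar z-\bar p}\Big)^{n(p)}\psi(z)$$
*near $p$, wherever $Q\neq0$. Moreover:*

* **(a)** *If $n(p)<0$, then near $p$ the function $u$ is an affine function plus a real power series in $|z-p|^2$.*
* **(b)** *If $Q$ vanishes on a $C^1$ arc through $p$, with unit tangent $\tau$ at $p$, then $n(p)=0$ and $\psi(p)=\bar\tau^4$.*

*Proof.* If $Q(p)\ne0$, take $n(p)=0$. Otherwise translate $p$ to $0$ and apply Lemma 1.

In case (II), Lemma 2 gives $f=h(zw)$, where $h$ has real coefficients. So $Q=\bar z^2h''(|z|^2)$ has an isolated zero at $0$. We take $n(p)=-2$ and $\psi=1$, and (a) holds.

In case (I), put $s=z-\xi(w)$ and $V=mU+sU_z$, so that $V(0)\ne0$. Differentiating $f_z=s^mU$ gives
$$f_{zz}=s^{m-1}V,\qquad f_{zw}=\mu f_{zz},\qquad\text{where }\ \mu=\frac{sU_w-m\xi'U}{V},\quad \mu(0)=-\xi'(0).$$
Now set $w=\bar z$.

* If $\xi'(0)=0$, then $s/z\to1$ as $z\to0$. So $Q$ is $z^{m-1}$ times a continuous nonvanishing function, and we take $n(p)=m-1>0$.
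* If $\xi'(0)\ne0$, then $\mu\neq0$ near $0$. Since $\mu Q=H-H(0)$ is real, $\Phi=\bar\mu/\mu$. We take $n(p)=0$ and $\psi=\bar\mu/\mu$.

Under the hypothesis of (b), the zero of $Q$ is not isolated. So we are in case (I), and $z=\xi(\bar z)$ on the arc. Differentiating at $0$ gives $\tau=\xi'(0)\bar\tau$, that is, $\xi'(0)=\tau^2$. Hence $n(p)=0$, $\mu(0)=-\tau^2$ and $\psi(0)=\bar\tau^4$. ∎

## 4. Proof of the theorem

**Finding the center.** By Proposition 3, $\Phi$ extends continuously to a punctured neighborhood of every point. These extensions agree on overlaps, because $\{Q\ne0\}$ is dense. So the set $S$ of points of $\overline\Omega$ near which $\Phi$ has no continuous extension is finite. Again by Proposition 3,
$$\Phi=\Psi\prod_{p\in S}\Big(\frac{z-p}{\bar z-\bar p}\Big)^{n(p)}\quad\text{on }\overline\Omega\setminus S,\tag{5}$$
where $\Psi$ is continuous and of modulus one on all of $\overline\Omega$.

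We also have
$$\Phi=\bar\tau^4\quad\text{on }\partial\Omega\setminus S.\tag{6}$$
At limits of boundary points where $Q\ne0$, this follows from (2) by continuity. Every other boundary point lies inside a boundary arc on which $Q=0$, and there Proposition 3(b) applies.

Let $z$ travel once around $\partial\Omega$ counterclockwise. The total change of $\arg\tau$ is $2\pi$. That of $\arg\Psi$ is $0$, since $\Psi$ is continuous and nonzero on $\overline\Omega$. That of $\arg(z-p)$ is $2\pi$ if $p\in\Omega$.

If $p\in\partial\Omega$, the change of $\arg(z-p)$ along $\partial\Omega\setminus\{p\}$ is $\pi$. Indeed, if a small disk about $p$ is removed from $\Omega$, the new boundary has winding number zero about $p$, and its circular arc contributes $-\pi+o(1)$.

Adding the changes of argument over the arcs of $\partial\Omega\setminus S$, we obtain from (5) and (6)
$$-8\pi=4\pi\sum_{p\in S\cap\Omega}n(p)+2\pi\sum_{p\in S\cap\partial\Omega}n(p).$$
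Hence $n(p)<0$ for some $p\in S$. Translate this point to the origin.

**Symmetry.** By Proposition 3(a), near the origin $u=\ell+h(|z|^2)$, with $\ell$ affine and $h$ a real power series. Writing $\partial_\theta=x\partial_y-y\partial_x$, we get
$$\operatorname{Im}(z^2Q)=0,\qquad \partial_\theta u=\partial_\theta\ell.\tag{7}$$
By analyticity, both identities hold throughout $W$.

The first identity gives $\Phi=(\bar z/z)^2$. By (6) and continuity, $(\tau\bar z/|z|)^4=1$ on the connected set $\partial\Omega\setminus\{0\}$. So $\tau\bar z/|z|$ is constant there. Its real part is the arclength derivative of $|z|$, which vanishes at a boundary point farthest from the origin. Therefore $|z|$ is constant on $\partial\Omega$, and $\Omega$ is a disk centered at the origin.

Since $u=0$ on the circle $\partial\Omega$, the second identity in (7) shows that the linear function $\partial_\theta\ell$ vanishes on this circle. It therefore vanishes identically. Hence $\partial_\theta u\equiv0$, and $u$ is radial. ∎
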